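\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsfonts,amssymb,amsthm,mathrsfs}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{exem}[defn]{Example}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{thm}[defn]{Theorem}
\numberwithin{equation}{section}

\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\Hbar}{\overline{\mathrm{Ham}}}
\newcommand{\Hse}{\overline{\mathrm{Ham}}{}^{\,\mathrm{se}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\wid}{\mathrm{width}}
\newcommand{\CF}{\mathrm{CF}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Hamiltonian homeomorphisms in higher dimensions]{Lattice actions and periodic points of Hamiltonian homeomorphisms in higher dimensions}
\author{Claude}
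\date{Autonomous unpublished manuscript}

\begin{abstract}
Polterovich proved that non-uniform lattices of higher rank have no nontrivial smooth Hamiltonian action on tori and on many other symplectically aspherical manifolds. We extend this theorem, in every dimension, to actions by homeomorphisms generated by H\"older continuous Hamiltonians, and more generally by Dini--Lipschitz Hamiltonians. Such homeomorphisms need not obey any prescribed modulus of continuity. The proof replaces the actions of fixed points by long bars in Floer barcodes. We also show why periodic points are of no use here: every symplectic ball of dimension at least four supports a nontrivial flow of Hamiltonian homeomorphisms, smooth away from one point, with no periodic point in the interior of its support.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The Zimmer program asks which manifolds carry nontrivial actions of lattices of higher rank. For actions of class $C^1$ or better, strong answers are known when the dimension is small compared with the rank \cite{BFH,BDZ}. In the Hamiltonian category the obstruction does not depend on the dimension.

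Let $(M,\omega)$ be a closed connected symplectic manifold of dimension $2n$. We assume that it is \emph{symplectically aspherical}: $[\omega]$ and $c_1$ vanish on $\pi_2(M)$. By a theorem of Schwarz \cite{Sc}, a nontrivial Hamiltonian diffeomorphism $F$ has two contractible fixed points with different actions. The difference grows linearly under iteration. Polterovich \cite{P} deduced lower bounds for the word length of $F^k$ in finitely generated groups. Under a hypothesis on the symplectic filling of $M$, which holds for tori, these bounds exclude smooth Hamiltonian actions of non-uniform lattices of higher rank. See Franks and Handel \cite{FH} for the case of surfaces.

Denote by $\Hbar(M)$ the group of \emph{Hamiltonian homeomorphisms}, the uniform closure of $\Ham(M)$ in the homeomorphism group. On surfaces, Wang \cite{W} extended Schwarz's theorem and the linear growth of the action width to Hamiltonian homeomorphisms with a boundedness property for linking numbers. His application to lattices concerns $C^1$ actions. In dimension at least four this approach breaks down: Buhovsky, Humili\`ere and Seyfaddini \cite{BHS1} found Hamiltonian homeomorphisms with a single fixed point. On the other hand, the spectral norm and barcodes extend to $\Hbar(M)$ \cite{BHS2,KS}. Shelukhin \cite{Sh} combined them with power operations to exclude continuous actions of the $p$-adic integers.

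This article does the following.
\begin{itemize}
\item It proves Polterovich's theorem on lattices for a large group of Hamiltonian homeomorphisms, in all dimensions (Theorem \ref{thm:zimmer}).
\item It gives lower bounds for word lengths in this group (Theorem \ref{thm:dist}). They come from the linear growth of an action width which is defined for every Hamiltonian homeomorphism (Theorem \ref{thm:width}).
\item It shows that, from dimension four on, this growth need not be accompanied by any new periodic point (Theorem \ref{thm:flow}).
\end{itemize}
We do not settle the problem for the whole of $\Hbar(M)$, and we say nothing about cocompact lattices.

\subsection{Statement of results}
Fix a Riemannian metric compatible with $\omega$. Let $\Phi(\ell)$ be the supremum of $|\int_D\omega|$ over all discs $D\to M$ whose boundary has length at most $\ell$. We say that $M$ has \emph{polynomial filling of degree $d\geq1$} if $\Phi(\ell)\leq C(1+\ell)^d$. This holds with $d=2$ for tori, and with $d=1$ when $\omega$ has a bounded primitive on the universal cover. It holds for some $d$ whenever $\pi_1(M)$ has polynomial Dehn function, for instance for nilmanifolds and in nonpositive curvature.

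Write $\varphi_H$ for the time-one map of a smooth Hamiltonian $H$. A homeomorphism $F$ is \emph{generated by} a continuous function $H:[0,1]\times M\to\R$ if there are smooth $H_k$ such that
$$\int_0^1\max_M|H_k(t,\cdot)-H(t,\cdot)|\,dt\to0\quad\text{and}\quad \varphi_{H_k}\to F\ \text{uniformly}.$$
This covers the flows of continuous Hamiltonians in the sense of Oh and M\"uller \cite{OM}. Put
$$\varpi_H(\delta)=\sup\{|H(t,x)-H(t,y)| : t\in[0,1],\ \mathrm{dist}(x,y)\leq\delta\}.$$
The function $H$ is \emph{Dini--Lipschitz} if $\varpi_H(\delta)\log(1/\delta)\to0$ as $\delta\to0$. H\"older functions of any exponent have this property.

\begin{thm}\label{thm:zimmer}
Let $M$ be closed and symplectically aspherical, with polynomial filling. Let $\Gamma$ be an irreducible non-uniform lattice in a connected semisimple Lie group with finite center, without compact factors and of real rank at least two. Let $\rho:\Gamma\to\Hbar(M)$ be a homomorphism. If $\rho$ sends each element of some generating set to a homeomorphism generated by a Dini--Lipschitz Hamiltonian, then $\rho$ is trivial. The same conclusion holds whenever $\rho$ takes values in the group $\Hse(M)$ defined below.
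\end{thm}

For example, $\Gamma$ may be any subgroup of finite index in $\mathrm{SL}(m,\Z)$, $m\geq3$, and $M$ a torus of any even dimension. The hypothesis concerns the Hamiltonians, and it imposes no regularity on the maps.

\begin{exem}
Choose disjoint Darboux balls of radii $r_j\to0$. In the $j$-th ball take a compactly supported radial Hamiltonian, with gradient $O(r_j)$, whose rotation angle changes by $\pi$ across a shell of width $\delta_j$. The sum of these Hamiltonians is of class $C^1$ and generates a homeomorphism. As the $\delta_j$ are arbitrary, this homeomorphism can be made to violate any given modulus of continuity.
\end{exem}

What the proof uses is the speed at which a homeomorphism can be approximated by smooth maps. Let $\gamma_\K$ be the spectral norm over a field $\K$. For a smooth Hamiltonian $G$ put
$$\|G\|=\int_0^1\max_M\big(|G_t|+|\nabla G_t|\big)\,dt .$$

\begin{defn}
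The \emph{smoothing cost} of $F\in\Hbar(M)$ at precision $\eta>0$ is
$$\sigma_F(\eta)=\inf\{\|G\| : \gamma_{\Fp}(F^{-1}\varphi_G)\leq\eta\ \text{ for all primes }p\}\in[0,+\infty].$$
We call $F$ \emph{subexponential} if $\eta\log(2+\sigma_F(\eta))\to0$ as $\eta\to0$. The set of subexponential elements is denoted by $\Hse(M)$.
\end{defn}

This set is a group, by Lemma \ref{lem:subadd}. The next lemma is proved in the Appendix.

\begin{lem}\label{lem:DL}
Let $F$ be generated by $H$. If $H$ is Dini--Lipschitz, then $F$ is subexponential. If $\varpi_H(\delta)=O(\delta^\alpha)$ with $0<\alpha\leq1$, then $\sigma_F(\eta)=O(\eta^{1-1/\alpha})$ as $\eta\to0$.
\end{lem}

We write $\|\cdot\|_{\mathscr G}$ for the word length in a finitely generated group $\mathscr G$.

\begin{thm}\label{thm:dist}
Let $M$ be closed and symplectically aspherical, with polynomial filling of degree $d$. Let $\mathscr G\subset\Hse(M)$ be finitely generated and let $F\in\mathscr G\setminus\{\Id\}$. As $p$ tends to infinity through the primes,
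$$\|F^p\|_{\mathscr G}/\log p\longrightarrow+\infty .$$
If the generators of $\mathscr G$ are generated by $\alpha$-H\"older Hamiltonians, then there is $c>0$ such that $\|F^p\|_{\mathscr G}\geq c\,p^{\alpha/d}$ for all large primes $p$.
\end{thm}

The limit of $\|F^k\|_{\mathscr G}/k$ always exists. So when $d=1$ and the Hamiltonians are Lipschitz, $F$ is undistorted.

The dynamical input holds for all Hamiltonian homeomorphisms and needs no filling hypothesis. In Section \ref{sec:width} we define $\wid_{\varepsilon,\K}(F)$. It measures the spread of the endpoints of the bars longer than $\varepsilon$ in the barcode of $F$ over $\K$.

\begin{thm}\label{thm:width}
Let $M$ be closed and symplectically aspherical, of dimension $2n$. Suppose that $F\in\Hbar(M)$ displaces a symplectically embedded closed ball of capacity $e$, and put $\varepsilon=e/(20n)$. Then
$$\wid_{\varepsilon,\Fp}(F^p)\geq ep/8\qquad\text{for every odd prime }p.$$
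\end{thm}

Every $F\neq\Id$ displaces some ball. Theorem \ref{thm:width} is thus a counterpart in all dimensions, along the primes, of the growth of the action width in \cite{W}. Its proof rests on the equivariant product of Seidel \cite{Se} and Shelukhin--Zhao \cite{SZ}. The idea of using power operations to obtain estimates along prime iterates is due to Shelukhin \cite{Sh} and to Shelukhin and Wilkins (see the account in \cite{AS}), and we do not claim it. We give a full proof because we need to know where the long bars lie.

On a surface of positive genus, every nontrivial Hamiltonian homeomorphism has periodic points of arbitrarily large period \cite{LC}. In any dimension, a nontrivial Hamiltonian diffeomorphism supported in a ball has infinitely many periodic points in the interior of its support \cite{V}. Both statements fail for homeomorphisms in higher dimensions.

\begin{thm}\label{thm:flow}
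Let $B$ be a Darboux ball in a closed connected symplectic manifold $M$ of dimension at least four. There is a one-parameter subgroup $(F_t)_{t\in\R}$ of $\Hbar(M)$, supported in $B$ and smooth away from one fixed point, such that for every $t\neq0$:
\begin{enumerate}
\item $F_t\neq\Id$, and every periodic point of $F_t$ is fixed by the whole flow;
\item the fixed point set of $F_t$ is connected and does not meet the interior of the support of $F_t$.
\end{enumerate}
\end{thm}

When $M$ is aspherical, the iterates of $F_1$ therefore all have the same connected fixed point set, while their action widths grow as in Theorem \ref{thm:width}. The construction adapts the collapse of an invariant tree in \cite{BHS1} to a union of invariant symplectic discs. The flexibility of symplectic discs under $C^0$ limits was discovered by Buhovsky and Opshtein \cite{BO}; the form needed here follows from an explicit formula.

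Section \ref{sec:not} recalls the Floer theory that we use. Section \ref{sec:width} defines the action width and compares it with the smoothing cost. Theorem \ref{thm:width} is proved in Section \ref{sec:proofwidth}, and Theorems \ref{thm:dist} and \ref{thm:zimmer} in Section \ref{sec:dist}. The Appendix contains the proof of Lemma \ref{lem:DL} and the example of Theorem \ref{thm:flow}.

\section{Notations}\label{sec:not}
Throughout Sections \ref{sec:not}--\ref{sec:dist}, $M$ is closed, connected and symplectically aspherical, of dimension $2n$.

\subsection{Barcodes and the spectral norm}
A Hamiltonian can be reparametrized in time so as to vanish near $t=0$ and $t=1$. This changes neither $\varphi_H$ nor $\|H\|$, so we may regard Hamiltonians as periodic in time. The Hamiltonians
$$H^{(p)}(t,x)=pH(pt,x),\qquad \bar H(t,x)=-H(-t,x)$$
generate $\varphi_H^p$ and $\varphi_H^{-1}$. The action of a contractible $1$-periodic orbit $x$ bounding a disc $D$ is
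$$\mathcal A_H(x)=\int_0^1H(t,x(t))\,dt-\int_D\omega .$$

For nondegenerate $H$, let $\CF(H)$ be the Floer complex of contractible orbits over a field $\K$. It is finite dimensional. The action of a chain is the largest action of an orbit occurring in it. We arrange that the differential lowers the action and raises the degree by one, and that the total cohomology is $H^*(M;\K)$ with its usual grading.

The cohomologies of the subcomplexes of action $\leq a$ form a persistence module, with barcode $\mathcal B_\K(H)$. Let $c_-(H)$ and $c_+(H)$ be the smallest and the largest endpoint of an infinite bar. The spectral norm is $\gamma_\K(\varphi_H)=c_+(H)-c_-(H)$. We use the following known facts, for each field $\K$.

\begin{itemize}
\item[(F1)] $\gamma_\K$ extends to a conjugation invariant norm on $\Ham(M)$, and
$$\gamma_\K(\varphi_H^{-1}\varphi_G)\leq\int_0^1\big(\max_M(H_t-G_t)-\min_M(H_t-G_t)\big)\,dt$$
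\cite{Sc}.
\item[(F2)] If $\varphi\in\Ham(M)$ displaces a closed ball of capacity $e$, then $\gamma_\K(\varphi)\geq e$ \cite{U}.
\item[(F3)] $\gamma_\K$ is $C^0$-continuous and extends continuously to $\Hbar(M)$ \cite{BHS2}. The extension is symmetric, subadditive and conjugation invariant.
\item[(F4)] After a translation, $\mathcal B_\K(H)$ and $\mathcal B_\K(G)$ are at bottleneck distance at most $\gamma_\K(\varphi_H^{-1}\varphi_G)$ \cite{KS}.
\item[(F5)] By Poincar\'e duality, $\mathcal B_\K(\bar H)$ is obtained from $\mathcal B_\K(H)$ by replacing each finite bar $[a,b)$ with $[-b,-a)$ and each infinite bar $[a,\infty)$ with $[-a,\infty)$. In particular $c_-(\bar H)=-c_+(H)$.
\end{itemize}

\subsection{The equivariant Floer complex}
Let $p$ be an odd prime and $\K=\Fp$. Let $R=\Fp[u]\otimes\Lambda(\theta)$, where $\deg u=2$ and $\deg\theta=1$. It has one monomial $r_m$ in each degree $m\geq0$. The complexes below are finite dimensional in each degree, so the $u$-adic completion of \cite{SZ} plays no role. We state the results of that paper with our sign for the action.

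\begin{thm}[Shelukhin--Zhao \cite{SZ}]\label{thm:SZ}
Suppose that $H$ and $H^{(p)}$ are nondegenerate.
\begin{enumerate}
\item The space $\CF(H^{(p)})\otimes R$ carries a $u$-linear differential $\mathsf D$ of degree one which does not increase the action. It has the form
$$\mathsf D(x\otimes r_m)=d_mx\otimes r_m+(\text{terms in }r_j,\ j>m),$$
where $d_m$ is, up to sign, a Floer differential of $H^{(p)}$.
\item The equivariant pair-of-pants product $\mathcal P$ maps the complex computing $H^*(\Z/p;\CF(H)^{\otimes p})$ to this complex. It has degree zero, respects the action filtrations, and induces an isomorphism on cohomology once $u$ is inverted.
\item If $z\in\CF(H)$ is a homogeneous cocycle with nonzero class, then $z^{\otimes p}$ is an equivariant cocycle whose class remains nonzero once $u$ is inverted.
\end{enumerate}
\end{thm}

Here the action of a tensor product of orbits is the sum of their actions, and the gradings are integral because $c_1$ vanishes on $\pi_2(M)$. Part (1) describes the construction of the equivariant complex, part (2) is the main theorem of \cite{SZ}, and part (3) is its quasi-Frobenius lemma.

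\section{The action width of a Hamiltonian homeomorphism}\label{sec:width}

Let $H$ be nondegenerate and $\varepsilon\geq0$. Define $w_{\varepsilon,\K}(\varphi_H)$ as the diameter of the set of finite endpoints of the bars of $\mathcal B_\K(H)$ that are longer than $\varepsilon$. Infinite bars are included, so $w_{\varepsilon,\K}\geq\gamma_\K$. By (F4) this number depends only on $\varphi_H$. By (F5) it is the same for $\varphi_H$ and $\varphi_H^{-1}$.

\begin{lem}\label{lem:stab}
If $\varphi,\psi$ are nondegenerate and $\gamma_\K(\varphi^{-1}\psi)\leq\delta$, then
$$w_{\varepsilon+2\delta,\K}(\varphi)\leq w_{\varepsilon,\K}(\psi)+2\delta.$$
\end{lem}

\begin{proof}
Apply (F4). After a translation, each bar of $\varphi$ longer than $\varepsilon+2\delta$ is matched with a bar of $\psi$ whose endpoints differ from its own by at most $\delta$. The latter bar is longer than $\varepsilon$.
\end{proof}

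\begin{defn}
For $F\in\Hbar(M)$ and $\varepsilon>0$, the \emph{action width} of $F$ is
$$\wid_{\varepsilon,\K}(F)=\liminf_{\psi\to F}w_{\varepsilon,\K}(\psi),$$
where $\psi\in\Ham(M)$ is nondegenerate and tends to $F$ uniformly.
\end{defn}

A single smooth approximation bounds the width from above.

\begin{lem}\label{lem:upper}
Let $G$ be smooth, with $\gamma_\K(F^{-1}\varphi_G)\leq\varepsilon/4$. Then
$$\wid_{\varepsilon,\K}(F)\leq2(\|G\|+1)+2\Phi(\|G\|+1)+\varepsilon .$$
\end{lem}

\begin{proof}
Perturb $G$ to a nondegenerate $G'$ with $\|G'\|\leq\|G\|+1$ and $\gamma_\K(F^{-1}\varphi_{G'})<\varepsilon/2$. A $1$-periodic orbit of $G'$ has length at most $\|G'\|$. Its action is therefore at most $\|G'\|+\Phi(\|G'\|)$ in absolute value, and
$$w_{0,\K}(\varphi_{G'})\leq2\|G'\|+2\Phi(\|G'\|).$$
By (F3), every $\psi$ close enough to $F$ satisfies $\gamma_\K(\psi^{-1}\varphi_{G'})\leq\varepsilon/2$. Apply Lemma \ref{lem:stab} with $\delta=\varepsilon/2$.
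\end{proof}

Under composition, both the costs and the errors add up.

\begin{lem}\label{lem:subadd}
For $F,F'\in\Hbar(M)$ and $\eta,\eta'>0$,
$$\sigma_{F^{-1}}(\eta)=\sigma_F(\eta),\qquad\sigma_{FF'}(\eta+\eta')\leq\sigma_F(\eta)+\sigma_{F'}(\eta').$$
Consequently $\Hse(M)$ is a group.
\end{lem}

\begin{proof}
We have $\|\bar G\|=\|G\|$ and $\gamma_\K(F\varphi_G^{-1})=\gamma_\K(F^{-1}\varphi_G)$, which gives the equality. The concatenation in time of $G'$ and $G$ generates $\varphi_G\varphi_{G'}$, and its norm is $\|G\|+\|G'\|$. Moreover
$$(FF')^{-1}\varphi_G\varphi_{G'}=F'^{-1}(F^{-1}\varphi_G)F'\cdot F'^{-1}\varphi_{G'} .$$
The inequality now follows from (F3). For the last assertion take $\eta=\eta'$.
\end{proof}

\section{The proof of Theorem \ref{thm:width}}\label{sec:proofwidth}

In this section $p$ is an odd prime and $\K=\Fp$; we drop $\K$ from the notation.

\begin{prop}\label{prop:cover}
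Suppose that $H$ and $H^{(p)}$ are nondegenerate. Then the interval
$$\big[\,p\,c_-(H),\ c_-(H^{(p)})\,\big)$$
is covered by at most $2np$ finite bars of $\mathcal B(H^{(p)})$.
\end{prop}

\begin{proof}
Choose a homogeneous cocycle $z\in\CF(H)$ of action $c_-(H)$ whose class in $H^*(M)$ is nonzero. Its degree $q$ lies between $0$ and $2n$. By Theorem \ref{thm:SZ}, the element $y_0=\mathcal P(z^{\otimes p})$ is a $\mathsf D$-cocycle of degree $pq$ and of action at most $a_0=p\,c_-(H)$. It is not a coboundary.

We construct cocycles $y_m$ cohomologous to $y_0$, and numbers $a_0\leq a_1\leq\cdots$, such that $y_m$ has action at most $a_m$ and
$$y_m=\xi_m\otimes r_m+(\text{terms in }r_j,\ j>m).$$
Suppose that $y_m$ is given. By Theorem \ref{thm:SZ}(1), $\xi_m$ is a $d_m$-cocycle of degree $pq-m$, possibly zero. If its class in $H^*(M)$ is nonzero, we stop. Otherwise let $a_{m+1}\geq a_m$ be the least number for which $\xi_m=d_m\zeta$ with $\zeta$ homogeneous of action at most $a_{m+1}$. Put
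$$y_{m+1}=y_m-\mathsf D(\zeta\otimes r_m).$$
This cocycle has the required form and its action is at most $a_{m+1}$.

If $a_{m+1}>a_m$, the class of $\xi_m$ at level $a_m$ is nonzero up to level $a_{m+1}$ and dies there. Hence a finite bar contains $[a_m,a_{m+1})$. Here we use that the barcode does not depend on the auxiliary data defining $d_m$.

The process must stop. Indeed, for large $m$ the complex $\CF(H^{(p)})$ has no generator of degree $\leq pq-m$. If we reached such an $m$, then $y_m$ would vanish and $y_0$ would be a coboundary.

Suppose that it stops at step $m$. As $\xi_m$ represents a nonzero class in $H^{pq-m}(M)$, we have $m\leq pq\leq2np$ and $a_m\geq c_-(H^{(p)})$. The intervals $[a_j,a_{j+1})$, $0\leq j<m$, thus cover the interval in the statement. Each nonempty one lies in a finite bar.
\end{proof}

\begin{prop}\label{prop:smooth}
Let $\psi\in\Ham(M)$ be such that $\psi$ and $\psi^p$ are nondegenerate and $\gamma(\psi)\geq e>0$. Then
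$$w_{e/(16n)}(\psi^p)\geq ep/8.$$
\end{prop}

\begin{proof}
If $\gamma(\psi^p)\geq ep/2$, the infinite bars give the result. So assume $\gamma(\psi^p)<ep/2$, and write $\psi=\varphi_H$. By (F5),
$$\big(c_-(H^{(p)})-p\,c_-(H)\big)+\big(c_-(\bar H^{(p)})-p\,c_-(\bar H)\big)=p\gamma(\psi)-\gamma(\psi^p)>ep/2 .$$
The width is unchanged by inversion. We may therefore assume that
$$\Delta=c_-(H^{(p)})-p\,c_-(H)>ep/4 .$$

By Proposition \ref{prop:cover}, the interval $[p\,c_-(H),\,p\,c_-(H)+\Delta/2)$ is covered by at most $2np$ finite bars. One of them meets it in an interval of length at least $\Delta/(4np)>e/(16n)$. The left endpoint of this bar is smaller than $c_-(H^{(p)})-\Delta/2$. Since $c_-(H^{(p)})$ is the endpoint of an infinite bar, the width is at least $\Delta/2>ep/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:width}]
Fix $p$, and fix $\delta>0$ with $\varepsilon+2\delta\leq e/(16n)$. Choose $\psi\in\Ham(M)$ close to $F$, with $\psi$ and $\psi^p$ nondegenerate. If $\psi$ is close enough, it displaces the same closed ball as $F$, so $\gamma(\psi)\geq e$ by (F2). By (F3) we may also assume $\gamma(\psi^{-p}F^p)<\delta$.

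Every nondegenerate $\chi$ close enough to $F^p$ then satisfies $\gamma(\psi^{-p}\chi)\leq\delta$. Lemma \ref{lem:stab} and Proposition \ref{prop:smooth} give
$$w_\varepsilon(\chi)\geq w_{\varepsilon+2\delta}(\psi^p)-2\delta\geq ep/8-2\delta .$$
Let $\chi$ tend to $F^p$, and then let $\delta$ tend to $0$.
\end{proof}

\section{The absence of logarithmic distortion in $\Hse(M)$}\label{sec:dist}

We now assume that $M$ has polynomial filling of degree $d$. The first step is that the iterates of a nontrivial Hamiltonian homeomorphism are expensive to smooth, even at a fixed precision.

\begin{prop}\label{prop:cost}
For every $F\in\Hbar(M)\setminus\{\Id\}$ there are $\eta_0,c>0$ such that
$$\sigma_{F^p}(\eta_0)\geq c\,p^{1/d}\qquad\text{for all large primes }p .$$
\end{prop}

\begin{proof}
Take $e$ and $\varepsilon$ as in Theorem \ref{thm:width}, and put $\eta_0=\varepsilon/4$. These numbers do not depend on $p$. Let $G$ be a competitor in the definition of $\sigma_{F^p}(\eta_0)$. Theorem \ref{thm:width} and Lemma \ref{lem:upper}, both over $\Fp$, give
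$$ep/8\leq2(\|G\|+1)+2C(\|G\|+2)^d+\varepsilon .$$
The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dist}]
Let $S$ be a finite symmetric generating set of $\mathscr G$. Put $\sigma_S=\max_{s\in S}\sigma_s$. This function is non-increasing and finite, and $\eta\log(2+\sigma_S(\eta))\to0$ as $\eta\to0$.

Let $p$ be a large prime and $L=\|F^p\|_{\mathscr G}$. By Proposition \ref{prop:cost}, $F^p\neq\Id$, so $L\geq1$. Write $F^p$ as a product of $L$ generators, and approximate each of them with precision $\eta_0/L$. Lemma \ref{lem:subadd} and Proposition \ref{prop:cost} yield
\begin{equation}\label{eq:main}
c\,p^{1/d}\ \leq\ \sigma_{F^p}(\eta_0)\ \leq\ L\,\sigma_S(\eta_0/L).
\end{equation}
The right-hand side is a finite non-decreasing function of $L$. Hence $L\to\infty$ as $p\to\infty$. Its logarithm is $o(L)$, because the generators are subexponential. So $\log p=o(L)$, which is the first assertion.

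In the H\"older case, Lemma \ref{lem:DL} bounds the right-hand side of \eqref{eq:main} by a constant times $L^{1/\alpha}$. This gives the second assertion.
\end{proof}

We need two facts about a lattice $\Gamma$ as in Theorem \ref{thm:zimmer}. Such a lattice is finitely generated.
\begin{itemize}
\item It contains an element $g$ of infinite order with $\|g^k\|_\Gamma=O(\log k)$ (Lubotzky, Mozes and Raghunathan \cite{LMR}).
\item Each of its normal subgroups is finite or of finite index (Margulis \cite{M}).
\end{itemize}

\begin{proof}[Proof of Theorem \ref{thm:zimmer}]
By Lemmas \ref{lem:DL} and \ref{lem:subadd}, the group $\mathscr G=\rho(\Gamma)$ lies in $\Hse(M)$ under either hypothesis. It is finitely generated, and $\|\rho(g)^k\|_{\mathscr G}=O(\log k)$. Theorem \ref{thm:dist} forces $\rho(g)=\Id$. The kernel of $\rho$ is therefore infinite, hence of finite index, and $\mathscr G$ is finite. Word length is bounded on a finite group, so a second application of Theorem \ref{thm:dist} shows that $\mathscr G$ is trivial.
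\end{proof}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:DL}}
For small $\delta>0$ choose a smooth kernel $k_\delta(x,y)\geq0$, supported in $\{\mathrm{dist}(x,y)\leq\delta\}$, such that
$$\int_Mk_\delta(x,y)\,dy=1,\qquad\int_M|\nabla_xk_\delta(x,y)|\,dy\leq C/\delta .$$
The function $\int k_\delta(x,y)H(t,y)\,dy$ is within $\varpi_H(\delta)$ of $H$. Its gradient equals
$$\int\nabla_xk_\delta(x,y)\,\big(H(t,y)-H(t,x)\big)\,dy,$$
so it is bounded by $C\varpi_H(\delta)/\delta$. After mollifying in $t$ we obtain a smooth $G$ with
$$|G-H|\leq\varpi_H(\delta)+\delta,\qquad\|G\|\leq\max|H|+C\varpi_H(\delta)/\delta .$$

Let $H_k$ be the smooth Hamiltonians witnessing that $H$ generates $F$. Apply (F1) to $H_k$ and $G$, and let $k\to\infty$, using (F3). For every field $\K$ we get $\gamma_\K(F^{-1}\varphi_G)\leq2\varpi_H(\delta)+2\delta$. Thus
\begin{equation}\label{eq:moll}
\sigma_F\big(2\varpi_H(\delta)+2\delta\big)\leq\max|H|+C\varpi_H(\delta)/\delta .
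\end{equation}

Suppose that $H$ is Dini--Lipschitz. Fix $b>0$ and take $\delta=\exp(-b/\eta)$. Then $2\varpi_H(\delta)+2\delta\leq\eta$ for small $\eta$, and \eqref{eq:moll} gives
$$\limsup_{\eta\to0}\ \eta\log(2+\sigma_F(\eta))\leq b.$$
Since $b$ is arbitrary, $F$ is subexponential. In the H\"older case, take $\delta$ to be a small multiple of $\eta^{1/\alpha}$ in \eqref{eq:moll}. \qed

\subsection{Squeezing a union of symplectic discs}
From now on $M$ is any closed connected symplectic manifold of dimension $2n\geq4$. Identify $B$ with an open ball centered at $0$ in $\mathbb C^n$. Choose $a_1,\dots,a_n>0$ with pairwise irrational ratios, and put
$$Q(z)=\sum_{j=1}^n\frac{\pi|z_j|^2}{a_j},\qquad E=\{Q\leq1\}.$$
We take the $a_j$ so small that $E\subset B$. Let $D_j$ be the intersection of $E$ with the $j$-th complex coordinate axis, and let $Z=D_1\cup\dots\cup D_n$.

\begin{lem}\label{lem:squeeze}
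Let $U\supset Z$ and $V\ni0$ be open sets. There is a Hamiltonian diffeomorphism $\chi$, supported in $U$ and fixing $0$, such that $\chi(Z)\subset V$.
\end{lem}

\begin{proof}
Fix a small $\tau>0$. The annuli $A_j=D_j\cap\{\pi|z_j|^2\geq\tau\}$ are disjoint compact sets, and $A_j$ misses $D_k$ for $k\neq j$. Choose disjoint open sets $W_j$ with $A_j\subset W_j\subset U\cap B$, such that $W_j$ misses $D_k$ for $k\neq j$. It suffices to move each $D_j$ into $V$ by a Hamiltonian isotopy supported in $W_j$; then $\chi$ is the product of the time-one maps. We treat $j=1$.

On $D_1$ use the coordinates $I=\pi|z_1|^2$ and $\vartheta=\arg(z_1)/2\pi$, in which $\omega=dI\wedge d\vartheta$. Choose a smooth function $g$ on $[0,a_1]$, vanishing on $[0,\tau]$, such that $\kappa=g^2$ satisfies
$$0\leq\kappa'<1,\qquad I-\kappa(I)\leq3\tau .$$
For an integer $N\geq1$ and $s\in[0,1]$ define
$$\iota_s(I,\vartheta)=\left(\sqrt{\frac{I-s^2\kappa(I)}{\pi}}\;e^{2\pi i\vartheta},\ \ \frac{s\,g(I)}{\sqrt{\pi N}}\;e^{2\pi iN\vartheta},\ 0,\dots,0\right).$$
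Each $\iota_s$ is the inclusion on $\{I\leq\tau\}$. It is an embedding, because its first component is one. Moreover
$$\iota_s^*\omega=d(I-s^2\kappa)\wedge d\vartheta+d(s^2\kappa/N)\wedge d(N\vartheta)=dI\wedge d\vartheta .$$
The first component maps $A_1$ into $A_1$, and the second is $O(N^{-1/2})$. For $\tau$ small and then $N$ large, we get $\iota_s(A_1)\subset W_1$ for all $s$, and $\iota_1(D_1)\subset V$.

It remains to extend this isotopy. Consider the covector field $\omega(\partial_s\iota_s,\cdot)$ along $\iota_s$. Its pullback to $D_1$ is closed, since $\iota_s^*\omega$ does not depend on $s$. So it equals $df_s$, where $f_s$ vanishes on $\{I\leq\tau\}$. Using tubular neighborhoods and a cut-off, choose functions $K_s$ on $M$, smooth in $s$ and supported in $W_1$, such that
$$K_s\circ\iota_s=f_s,\qquad dK_s=\omega(\partial_s\iota_s,\cdot)\ \text{ along }\iota_s .$$
The vector field $X_s$ defined by $\omega(X_s,\cdot)=dK_s$ agrees with $\partial_s\iota_s$ along $\iota_s$. Its flow is the required isotopy.
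\end{proof}

\subsection{A counter-example: the proof of Theorem \ref{thm:flow}}
\emph{The smooth model.} Let $h$ be a smooth function with $h=0$ on $[1,\infty)$ and $h'<0$ on $[0,1)$. Let $\varphi_t$ be the flow of $h(Q)$, extended by the identity outside $E$. It rotates the coordinate $z_j$ by $t\,h'(Q)/a_j$ turns, up to an overall sign, and it preserves $Z$.

For $t\neq0$, the map $\varphi_t$ has no fixed point in $\mathrm{Int}(E)\setminus Z$. Indeed, such a point has two nonzero coordinates $z_i$ and $z_j$. The numbers $t\,h'(Q)/a_i$ and $t\,h'(Q)/a_j$ would be nonzero integers, and $a_i/a_j$ would be rational.

\smallskip
\emph{The collapse.} Put $\psi_0=\Id$ and $U_1=B$. Suppose that we have $\psi_{k-1}\in\Ham(M)$ fixing $0$ and an open set $U_k\supset Z$. By Lemma \ref{lem:squeeze} there is $\chi_k$, supported in $U_k$ and fixing $0$, such that $\psi_k=\psi_{k-1}\chi_k$ maps $Z$ into the open ball of radius $1/k$ about $0$. Choose an open set $U_{k+1}\supset Z$ such that:
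\begin{itemize}
\item $\overline{U_{k+1}}\subset U_k$, and $U_{k+1}$ lies in the $1/k$-neighborhood of $Z$;
\item $O_k=\psi_k(U_{k+1})$ lies in the ball of radius $1/k$ about $0$.
\end{itemize}
For $l\geq k$ we then have
\begin{equation}\label{eq:stable}
\psi_l=\psi_k\ \text{ on }M\setminus U_{k+1},\qquad\psi_l(U_{k+1})=O_k .
\end{equation}
The sets $O_k$ form a decreasing basis of neighborhoods of $0$. Hence $\psi_l$ converges uniformly to a continuous map $\psi$. This map sends $Z$ to $0$ and restricts to a symplectic diffeomorphism from $M\setminus Z$ onto $M\setminus\{0\}$. It is the identity outside $B$. Define
$$F_t=\psi\varphi_t\psi^{-1}\ \text{ on }M\setminus\{0\},\qquad F_t(0)=0 .$$
These maps form a one-parameter group of bijections, smooth away from $0$.

\smallskip
\emph{The maps $F_t$ are Hamiltonian homeomorphisms.} Fix $T>0$ and $k\geq1$. Since $Z$ is compact and invariant, we can choose $j\geq k$, and then $l_0\geq j$, such that for all $|t|\leq T$
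$$\varphi_t(U_{j+1})\subset U_{k+1},\qquad\varphi_t(M\setminus U_{j+1})\subset M\setminus U_{l_0+1}.$$
Let $l\geq l_0$. By \eqref{eq:stable}, the maps $\psi_l\varphi_t\psi_l^{-1}$ and $F_t$ agree on $M\setminus O_j$, and both send $O_j$ into $O_k$. Since $O_k$ shrinks to a point as $k\to\infty$, we conclude that $\psi_l\varphi_t\psi_l^{-1}\to F_t$ uniformly on $M$ and for $|t|\leq T$. So $(F_t)$ is a continuous flow, and each $F_t$ belongs to $\Hbar(M)$.

\smallskip
\emph{Periodic points.} The collapsed set $Z$ meets $\partial E$, so $0\in\psi(M\setminus\mathrm{Int}(E))$. By the first step, for every $t\neq0$,
$$\mathrm{Fix}(F_t)=\psi\big(M\setminus\mathrm{Int}(E)\big).$$
This set is connected, is not all of $M$, and does not depend on $t$. Applying this to the multiples of $t$ gives assertion (1).

The support of $F_t$ is the closure of $\psi(\mathrm{Int}(E)\setminus Z)$, which is $\psi(E)$. Every fixed point is a limit of points of $\psi(M\setminus E)$, and this set is disjoint from $\psi(E)$. So no fixed point lies in the interior of the support. This proves assertion (2). \qed

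\end{document}
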